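# Which fusion procedures work? Ribbons, set partitions and a 4×4 obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fusion procedure obtains a diagonal matrix element of a representation of the symmetric group, or of its Hecke algebra, as a limit of a product of R-matrices. Known versions attach one parameter to each row, column or principal hook of the diagram, or evaluate the boxes one at a time. We determine all ribbon tilings of a skew diagram that give a fusion procedure. For an arbitrary set partition of the boxes we find the exact poles of the restricted product. We show that every ribbon tiling works if its parameters are evaluated consecutively. Finally, the limit is correct along every line outside the polar hyperplanes if and only if the diagram contains no 4×4 square.

## 1. Introduction

### 1.1 Setting

Give $\mathbb Z^2$ the product order and draw it in matrix convention. A *skew shape* is a finite convex subset of this poset; Young diagrams are examples. The box $(i,j)$ has *content* $j-i$, and *diagonal $k$* consists of the boxes of content $k$. A *ribbon* is an edge-connected set with at most one box on each diagonal.

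Fix a skew shape $D$ with $n$ boxes and a standard tableau $\Lambda$ of shape $D$. We use $\Lambda$ to identify the boxes with $1,\dots,n$, and write $c=(c_1,\dots,c_n)$ for their contents. The boxes of $D$ on diagonals $k$ and $k+1$ form a chain $Z_k$, which alternates between the two diagonals.

Let $q=1$, or let $q=e^\hbar$ not be a root of unity. The Hecke algebra $H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_k-q)(T_k+q^{-1})=0$. For $q=1$ it is $\mathbb CS_n$. Put
$$[x]=\frac{q^x-q^{-x}}{q-q^{-1}}\quad([x]=x\text{ if }q=1),\qquad \kappa(x)=\frac{q^x}{[x]},\qquad \beta(x)=q-\kappa(x)=\frac{[x-1]}{[x]}.$$
Let $w_0$ be the longest permutation. Ordering the pairs $(p,r)$ lexicographically, define
$$\Phi(u)=\Big(\prod_{p<r}^{\longrightarrow}\big(T_{r-p}-\kappa(u_p-u_r)\big)\Big)T_{w_0},\qquad F_\Lambda(z)=\Phi(c+z).$$
For $q=1$ we have $\Phi(u)=\prod_{p<r}\big(1-\frac{(p\,r)}{u_p-u_r}\big)$, so $F_\Lambda(z)$ is the function in [G1]. For $q\ne1$ one often uses $T_{w_0}^{-1}$ as the last factor, which changes $\Phi$ by a constant central unit.

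The seminormal representation $V_D$ of $H_n$ (see [Ra]) has a basis $v_S$ indexed by the standard tableaux of shape $D$, with
$$T_kv_S=\kappa(\delta)\,v_S+\beta(-\delta)\,v_{s_kS}. \tag{1}$$
Here $s_k=(k,k+1)$, $\delta$ is the content of $k+1$ in $S$ minus that of $k$, and $v_{s_kS}=0$ if $s_kS$ is not standard. With $v_S^*$ the dual basis, the *diagonal matrix element* is
$$E_\Lambda=\sum_{w\in S_n}\langle v_\Lambda^*,T_wv_\Lambda\rangle\,T_{w^{-1}} .$$

For a set partition $\pi$ of $D$, let $L_\pi$ be the space of vectors $z$ that are constant on each block. Write $z_A$ for the value on the block $A$. Call $\pi$ *proper* if no block has two boxes on one diagonal. This is the condition for all factors of $F_\Lambda$ to restrict to $L_\pi$. We say that a proper $\pi$ *gives a fusion procedure* if $F_\Lambda|_{L_\pi}$ is holomorphic at $0$ with value $E_\Lambda$. The proper partitions with connected blocks are exactly the *ribbon tilings*.

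### 1.2 Previous results

The method goes back to Jucys [J] and Cherednik [C].

* Rows and columns give fusion procedures. Complete proofs, including skew and Hecke versions, are due to Nazarov [N1, N2, N3].
* The principal hooks of a Young diagram give a fusion procedure. This is the main theorem of Grime [G1], extended to Hecke algebras in [G2].
* The consecutive evaluations $z_1=0,\dots,z_n=0$ give $E_\Lambda$ for Young diagrams. This is due to Molev [M], and to Isaev, Molev and Os'kin [IMO] for Hecke algebras.
* Grime's thesis [G3, Chapter 5] proposes a ribbon fusion procedure, with an approach to proving it and evidence for a converse.

There is also related work on poles of intertwining operators between representations induced from two irreducibles. Droschl [D] expresses their orders, in a wide range of cases, as dimensions of Hom spaces for a preprojective algebra. The case of two ribbons in Theorem 1 is a combinatorial statement of that kind.

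### 1.3 New results

Let $A\neq B$ be blocks of a proper partition. Write $A_j$ and $B_j$ for their boxes on diagonal $j$. A *free run* of $\{A,B\}$ is an interval $[k,l]$ of diagonals, each met by both blocks, such that:

* **(R1)** For $k\le j<l$, the boxes $A_j,A_{j+1},B_j,B_{j+1}$, listed in increasing order, alternate between the two diagonals, and the first two lie in the same block.
* **(R2)** No box of $A\cup B$ on diagonal $k-1$ lies between $A_k$ and $B_k$. No box of $A\cup B$ on diagonal $l+1$ lies between $A_l$ and $B_l$.

Let $\nu(A,B)$ be the number of free runs.

**Theorem 1 (all set partitions).** *Let $\pi$ be proper. Near $0$, the function $F_\Lambda|_{L_\pi}$ has pole order exactly $\nu(A,B)$ along each hyperplane $z_A=z_B$, and has no other poles. In particular, it is holomorphic at $0$ if and only if there is no free run.*

A *repeat* in a ribbon tiling is a pair of ribbons $C$ and $C+(s,s)$, with $s\ge1$, such that $C$ is an upper set of one tile and $C+(s,s)$ is a lower set of another. Upper and lower sets refer to the product order. Thus an upper set of a tile is closed under steps to the right and downwards within that tile.

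**Theorem 2 (classification of ribbon fusion procedures).** *A ribbon tiling of $D$ gives a fusion procedure if and only if it has no repeat. If it has a repeat, then $F_\Lambda|_{L_\pi}$ has a pole through $0$.*

**Theorem 3 (consecutive ribbon fusion).** *The tiles of any ribbon tiling $\pi$ can be numbered $R_1,\dots,R_m$ so that each $R_1\cup\dots\cup R_j$ is a lower set of $D$. For every such numbering, the consecutive evaluations of $F_\Lambda|_{L_\pi}$ at $z_{R_1}=0,\dots,z_{R_m}=0$ are well defined and give $E_\Lambda$.*

Tilings by single boxes recover the theorems of [M] and [IMO].

One might expect all these procedures to agree because the limit is the same in almost every direction. This is false.

**Theorem 4 (limits along lines).** *Let $d$ be the side of the largest square in $D$.*

*(a) If $d\le3$, then $F_\Lambda(t\theta)\to E_\Lambda$ as $t\to0$, for every $\theta\in\mathbb C^n$ whose coordinates are distinct on each diagonal. Hence, for $d\le 3$, a proper partition gives a fusion procedure if and only if it has no free run.*

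*(b) Let $\theta$ have pairwise distinct coordinates. If $d\ge4$, then $F_\Lambda(t\theta)$ does not tend to $E_\Lambda$. If $d\ge5$, it has a pole at $t=0$.*

*(c) The $4\times4$ square has a proper partition $\pi$ such that $F_\Lambda|_{L_\pi}$ is holomorphic at $0$ with a value different from $E_\Lambda$.*

For $d\ge4$ and disconnected blocks, Theorem 1 decides regularity. For the value in that case I give a finite algebraic test (end of §5), but not a combinatorial rule.

**Corollary.** *For each $k$ choose one of the directions "right" and "up". Join every box of $D$ on diagonal $k$ to its neighbour in that direction, whenever the neighbour lies in $D$. The resulting ribbon tiling gives a fusion procedure.*

*Proof.* Suppose that $C$ and $C+(s,s)$ form a repeat. Let $\xi$ be the box of $C$ of largest content. By convexity, $D$ contains the box to the right of $\xi$ and the box above $\xi+(s,s)$. If the direction on this diagonal is "right", then $C$ is not an upper set of its tile. If it is "up", then $C+(s,s)$ is not a lower set of its tile. So there is no repeat, and Theorem 2 applies. ∎

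These tilings are the outside decompositions of Hamel and Goulden [HG]. Rows and columns are the two constant choices. Grime's theorem is the choice "up" for $k<0$ and "right" for $k\ge0$. Theorem 2 also gives procedures that refine no outside decomposition, such as the tiling with tile labels
$$\begin{matrix}1&1&1\\2&5&3\\2&4&3\end{matrix}$$

The proofs use the homogeneous generators of Khovanov–Lauda [KL] and Rouquier [Ro], in the way that Brundan–Kleshchev [BK] and Rouquier relate them to Hecke algebras. Everything needed about these generators is proved below.

## 2. A local expansion of $\Phi$

### 2.1 The coefficients of $\Phi$

Let $S_n$ act on meromorphic functions on $\mathbb C^n$ by ${}^wu_p=u_{w(p)}$. Form the skew group algebra, in which $wf={}^wf\,w$. Write $\kappa_k=\kappa(u_{k+1}-u_k)$ and $\beta_k=\beta(u_{k+1}-u_k)$. The Demazure–Lusztig operators
$$T_k=\kappa_k+\beta_ks_k=q+\beta_k(s_k-1) \tag{2}$$
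satisfy the defining relations of $H_n$ (see [L]). Each $T_w$ is a non-zero function times $w$, plus terms with shorter permutations. So (2) embeds $H_n$ in the skew group algebra. Define $\phi\big(\sum_w f_ww\big)=f_1$.

**Lemma 5.** $\Phi=\sum_w\phi(T_w)\,T_{w^{-1}}$.

*Proof.* Write the reduced word $\prod_{p<r}s_{r-p}$ of $w_0$ as $s_{k_1}\cdots s_{k_N}$. Put $I_k=T_k-\kappa_k=\beta_ks_k$. Then $I=I_{k_1}\cdots I_{k_N}$ equals $Bw_0$, where the non-zero function $B$ is also the coefficient of $w_0$ in $T_{w_0}$.

If the $j$th factor belongs to the pair $(p,r)$, then $s_{k_1}\cdots s_{k_{j-1}}$ sends $k_j,k_j+1$ to $p,r$. Hence
$$\kappa_{k_j}\,I_{k_{j+1}}\cdots I_{k_N}=I_{k_{j+1}}\cdots I_{k_N}\;{}^{w_0}\kappa(u_p-u_r).$$
Use this to move every $\kappa$ in $I$ to the right. It follows that if $h\in H_n$ and the $H_n$-valued function $h\Phi T_{w_0}^{-1}$ equals $\sum_w a_wT_w$, then
$$hI=\sum_wT_w\,{}^{w_0}a_w$$
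in the skew group algebra. Comparing coefficients of $w_0$ gives $\phi(h)B=Ba_{w_0}$.

Let $\tau$ be the standard trace on $H_n$, for which $\tau(T_xT_{w^{-1}})=\delta_{xw}$. Then $\phi(h)=a_{w_0}=\tau(h\Phi)$, which proves the lemma. ∎

### 2.2 Homogeneous generators

Let $b\in\mathbb C^n$ be close to $c$, possibly equal to it. We regard $b$ as a word with letters $b_1,\dots,b_n$, and write $W_b$ for its stabiliser in $S_n$. By the assumption on $q$, we may assume that $[x]\ne0$ for every non-zero $x$ of the form $b_p-b_r$ or $b_p-b_r\pm1$.

Choose a sufficiently small $S_n$-stable polydisc $U$ about $0$. Let $\Omega$ be the disjoint union of the sets $a+U$, for $a\in S_nb$. Let $P$ be the ring of holomorphic functions on $\Omega$. It contains the characteristic function $e_a$ of $a+U$, and the function $y_p$ that equals $u_p-a_p$ on each $a+U$. We now work in the skew group algebra of meromorphic functions on $\Omega$.

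For $f\in P$,
$$T_kf-{}^{s_k}f\,T_k=\kappa_k\,(f-{}^{s_k}f)\in P. \tag{3}$$
Thus $\mathcal H=\bigoplus_wPT_w$ is an algebra. It is presented by its subalgebras $P$ and $H_n$ together with (3), since (3) brings every product to the form $\sum f_wT_w$.

Define $\psi_k$ by
$$e_a\psi_k=e_a\cdot\begin{cases}(y_{k+1}-y_k)^{-1}(1-s_k)&\text{if }a_{k+1}=a_k,\\ (y_{k+1}-y_k)\,s_k&\text{if }a_{k+1}=a_k+1,\\ s_k&\text{otherwise.}\end{cases}$$
Then $e_a\psi_k=\psi_ke_{s_ka}$. The function $\beta$ has a simple pole at $0$ and a simple zero at $1$. It is finite and non-zero at the other differences of letters. So (2) gives
$$T_k\in P^\times\psi_k+P. \tag{4}$$

Choose any reduced word for each $w$, and let $\psi_w$ be the corresponding product. By (3) and (4), $\psi_w$ lies in $P^\times T_w+\sum_{\ell(x)<\ell(w)}PT_x$. Therefore $T_x=\sum_wg_{xw}\psi_w$ for a matrix $(g_{xw})$ invertible over $P$. For $y\in U$ put
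$$m_w(y)=\phi(\psi_w)(b+y),\qquad G_w(y)=\sum_xg_{xw}(b+y)\,T_{x^{-1}}.$$

**Proposition 6.** *The $G_w$, for $w\in S_n$, are holomorphic and form a basis of $H_n$ at every point of $U$. Moreover,*
$$\Phi(b+y)=G_1(y)+\sum_{w\in W_b\setminus\{1\}}m_w(y)\,G_w(y). \tag{5}$$
*For $w\in W_b$, the function $m_w$ is rational, with denominator a product of differences $y_p-y_r$ for which $b_p=b_r$. It is homogeneous of degree*
$$\deg w=\tfrac12\ell_1(w)-\ell_0(w),$$
*where $\ell_j(w)$ counts the inversions $(p,r)$ of $w$ with $b_p-b_r=\pm j$.*

*Proof.* The first assertion is the invertibility of $(g_{xw})$. Lemma 5 and the left $P$-linearity of $\phi$ give $\Phi(b+y)=\sum_w m_wG_w$. We have $m_1=1$. Since $e_b\psi_w=e_b\psi_we_{w^{-1}b}$, we have $m_w=0$ for $w\notin W_b$.

Now let $w\in W_b$, and read $e_b\psi_w$ from left to right as a sequence of adjacent exchanges in the word $b$. An exchange of equal letters has degree $-1$ and introduces a denominator of the stated kind. An exchange $(i,i+1)\to(i+1,i)$ has degree $1$. All other exchanges have degree $0$. The word returns to $b$, so there are as many exchanges $(i,i+1)\to(i+1,i)$ as exchanges in the opposite direction. This gives the degree. ∎

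### 2.3 Explicit coefficients

Let $\prec$ be a total order on $\{1,\dots,n\}$ that agrees with the usual order on positions carrying equal letters of $b$. Choose disjoint $\prec$-intervals, called *clusters*, on each of which $b$ is constant. Define $x\in S_n$ by $x(1)\prec\dots\prec x(n)$. Let $\rho$ be the permutation that reverses the interval $x^{-1}(C)$ for each cluster $C$.

**Lemma 7.** *The element $h=e_b\psi_x\psi_\rho\psi_{x^{-1}}$ satisfies $\phi(h)=\pm\mu$ on $b+U$, where*
$$\mu=\prod_{\substack{p<r,\ r\prec p\\ b_p-b_r=\pm1}}(y_p-y_r)\Bigg/\prod_{\substack{p<r\\ \text{in one cluster}}}(y_p-y_r). \tag{6}$$

*Proof.* A reduced word of $x$ exchanges each pair $p<r$ with $r\prec p$ once, and never exchanges equal letters. Hence
$$e_b\psi_x=\pm e_bN_+x,\qquad \psi_{x^{-1}}e_b=\pm x^{-1}N_-e_b,$$
where $N_\pm$ is the product of $y_p-y_r$ over those exchanged pairs with $b_r=b_p\pm1$.

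On the component of $x^{-1}b$, the element $\psi_\rho$ is the longest divided difference operator of a Young subgroup. This operator equals $\pm\Delta^{-1}\sum_g\operatorname{sgn}(g)g$, where $g$ runs over the subgroup and $\Delta$ is the product of the corresponding Vandermonde determinants. Only $g=1$ contributes to $\phi(h)$, and it gives $\pm N_+N_-/{}^x\Delta$. ∎

## 3. Proof of Theorem 1

The defining product shows that the only possible poles of $F_\Lambda|_{L_\pi}$ near $0$ lie on the hyperplanes $z_A=z_B$. Fix $A\ne B$. Choose a small $z^0\in L_\pi$ with $z^0_A=z^0_B$ and no other coincidence between block values. We apply §2 with $b=c+z^0$, so that $y=z-z^0$.

Two letters of $b$ differ by an integer only if their boxes lie in one block or both lie in $A\cup B$. Let $K$ be the set of diagonals met by both $A$ and $B$. Then $W_b=\{w_J:J\subseteq K\}$, where $w_J$ exchanges $A_j$ and $B_j$ for each $j\in J$.

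**Choice of reduced words.** For $j\in K$, let $j'<j''$ be the entries of $A_j$ and $B_j$ in increasing order. Given $J$, define $\prec$ by moving $j'$ to the place immediately before $j''$, for each $j\in J$. Take these pairs as the clusters. Then $w_J=x\rho x^{-1}$.

We claim that $\ell(w_J)=2\ell(x)+|J|$. Each cluster is itself one inversion of $w_J$. The remaining inversions are counted as follows.

| Configuration | Inversions of $w_J$ | Pairs reversed by $\prec$ |
|---|---|---|
| $j'<r<j''$, with $r$ fixed | 2 | $(j',r)$ |
| separated: $i'<i''<j'<j''$ | 0 | none |
| alternating: $i'<j'<i''<j''$ | 2 | $(j',i'')$ |
| nested: $i'<j'<j''<i''$ | 4 | $(i',j')$ and $(i',j'')$ |

This proves the claim. We may therefore take $\psi_{w_J}$ to be the product in Lemma 7, and then $m_{w_J}$ is given up to sign by (6).

**Restriction to $L_\pi$.** Put $t=z_A-z_B$. On $L_\pi$, each of the $|J|$ denominator factors of (6) is $\pm t$, and each numerator factor is $0$ or $\pm t$. The $G_w$ form a holomorphic basis. So by (5), the pole order of $F_\Lambda|_{L_\pi}$ along $t=0$ is the largest pole order among the $m_{w_J}$.

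Sort the numerator factors by the pair of adjacent diagonals they involve.

* If neither diagonal is in $J$, there is no factor.
* If exactly one of them, say $j$, is in $J$, there is one factor for each box of $A\cup B$ on the other diagonal that lies between $A_j$ and $B_j$.
* If both are in $J$, there are $0$, $1$ or $2$ factors, according as the configuration is separated, alternating or nested. In the alternating case the factor is non-zero exactly when the two middle boxes lie in different blocks. Equivalently, the first two boxes lie in the same block.

Cut $J$ into intervals at its gaps and at its separated adjacent pairs. Then $m_{w_J}$ is a product of contributions from these intervals. An interval with $s$ elements contributes $s$ denominator factors and at least $s-1$ numerator factors, so it contributes at most a simple pole. It contributes a pole exactly when every inner configuration is alternating with a non-zero factor and there is no factor at either end. These are conditions (R1) and (R2). Thus every $m_{w_J}$ has pole order at most $\nu(A,B)$.

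Distinct free runs are disjoint. Otherwise an end of one would be continued inside the other, and alternation there would contradict (R2). If two free runs are adjacent, (R2) for both shows that the configuration between them is separated. Taking $J$ to be the union of all free runs therefore gives $m_{w_J}=\pm t^{-\nu(A,B)}$. ∎

## 4. Proofs of Theorems 2 and 3

### 4.1 Partially fused matrix elements

Let $\pi$ be any partition of $D$ into skew shapes, not necessarily proper. Let $L^\circ_\pi$ be the set of small $z\in L_\pi$ with distinct block values.

For $z\in L_\pi^\circ$ we define an $H_n$-module $V^\pi(z)$. Its basis vectors $v_S$ are indexed by the *block-standard* numberings $S$ of $D$ by $1,\dots,n$, meaning those that increase on each block. If the box $\xi$ holds $p$ in $S$, put $u(S)_p=c_\xi+z_\xi$. The action is (1) with $\delta=u(S)_{k+1}-u(S)_k$, where $v_S=0$ for numberings that are not block-standard. Consecutive entries in one block have different contents, so $[\delta]\ne0$.

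This action satisfies the Hecke relations. Indeed, when the block values are widely separated integers, it is the seminormal representation of a disconnected skew shape. The relations are rational identities in the $z_A$, or in the $q^{z_A}$ when $q\neq1$, and such points are Zariski dense.

Put
$$E^\pi_\Lambda(z)=\sum_w\langle v_\Lambda^*,T_wv_\Lambda\rangle\,T_{w^{-1}},$$
computed in $V^\pi(z)$. This extends meromorphically to $L_\pi$. For $\pi=\{D\}$ it is $E_\Lambda$.

Suppose that $\Lambda'=s_k\Lambda$ is also standard, and regard $z$ as indexed by boxes. Put $\delta=u(\Lambda)_{k+1}-u(\Lambda)_k$ and $X=T_k-\kappa(\delta)$. Then $Xv_\Lambda=\beta(-\delta)v_{\Lambda'}$ and $v^*_\Lambda X=\beta(\delta)v^*_{\Lambda'}$. Since $\langle v_\Lambda^*,hv_\Lambda\rangle=\tau(hE_\Lambda^\pi)$, we obtain
$$\beta(\delta)\beta(-\delta)\,E^\pi_{\Lambda'}(z)=X\,E^\pi_\Lambda(z)\,X. \tag{7}$$
At $z=0$ the number $\delta$ is an integer with $|\delta|\ge2$. So $X$ is holomorphic there and $\beta(\delta)\beta(-\delta)$ is a unit. Any two standard tableaux are connected by such exchanges.

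Now suppose that $c+z=b+y$ with $y\in U$. Let $f\in P$ act on $v_S$ by the scalar $f(u(S))$. Relation (3) follows directly from (1), so $V^\pi(z)$ is an $\mathcal H$-module. Since $P$ acts diagonally,
$$E^\pi_\Lambda(z)=\sum_w\langle v^*_\Lambda,\psi_wv_\Lambda\rangle\,G_w(y). \tag{8}$$
By (4), $\psi_kv_S$ lies in the span of $v_S$ and $v_{s_kS}$. Together with $\psi_ke_a=e_{s_ka}\psi_k$, this gives
$$\psi_kv_S\in\mathbb Cv_{s_kS}\quad\text{if the boxes holding $k,k+1$ in $S$ have different letters in $b$.} \tag{9}$$

**Lemma 8.** *Let $z\in L^\circ_\pi$ and $b=c+z$. For any choice of reduced words, $\psi_wv_\Lambda\in\mathbb Cv_{w\Lambda}$ in $V^\pi(z)$ for all $w$, and $G_1(0)=E_\Lambda^\pi(z)$. If $\pi$ is a ribbon tiling, then $F_\Lambda|_{L_\pi}=E^\pi_\Lambda$.*

*Proof.* Here the hypothesis of (9) holds for every block-standard $S$ and every $k$. This gives the first assertion, and (8) gives the second. For a ribbon tiling the letters of $b$ are distinct. So $W_b=\{1\}$, and (5) gives $F_\Lambda(z)=G_1(0)$. ∎

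Taking the tiling by single boxes shows that $F_\Lambda$ itself satisfies (7).

### 4.2 Two combinatorial lemmas

**Lemma 9.** *Let $D'$ be a lower set of a skew shape $D'\sqcup D''$. Let $\sigma$ permute the boxes of each diagonal of $D'\sqcup D''$. Suppose that $\sigma\xi<\sigma\eta$ whenever $\xi<\eta$ lie on equal or adjacent diagonals and in the same part $D'$ or $D''$. Then $\sigma$ is the identity.*

*Proof.* Suppose not, and take the diagonal of largest content on which $\sigma$ is non-trivial. There $\sigma$ is a non-trivial shuffle of the initial segment in $D'$ with the final segment in $D''$. Let $\xi=(i,j)$ be the last box of the first segment and $\eta=(i+1,j+1)$ the first box of the second. Non-triviality forces $\sigma\xi\ge\eta$ and $\sigma\eta\le\xi$.

The box $\zeta=(i,j+1)$ lies in the shape by convexity, and it is fixed by $\sigma$. If $\zeta\in D'$, then $\sigma\xi<\zeta<\eta$. If $\zeta\in D''$, then $\sigma\eta>\zeta>\xi$. Both are contradictions. ∎

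**Lemma 10.** *Every ribbon tiling has a numbering as in Theorem 3.*

*Proof.* A tile meets each chain $Z_k$ in an interval. So two tiles that meet $Z_k$ occur there in a definite order. If both also meet $Z_{k+1}$, then both meet diagonal $k+1$, and the two orders agree.

For each tile, the set of $k$ for which it meets $Z_k$ is an interval of integers. We have thus oriented the intersection graph of these intervals. Interval graphs are chordal, so a shortest directed cycle would be a triangle. Three pairwise intersecting intervals have a common point $k$, and the three tiles are then linearly ordered in $Z_k$. Hence there is no directed cycle.

Number the tiles compatibly with this orientation. Every covering relation of $D$ lies in some $Z_k$, so each initial union of tiles is a lower set. ∎

### 4.3 Proof of Theorem 3

Put $\pi_j=\{R_1\cup\dots\cup R_j,\ R_{j+1},\dots,R_m\}$. By Lemma 8, $E_\Lambda^{\pi_1}=F_\Lambda|_{L_\pi}$. Also $E_\Lambda^{\pi_m}=E_\Lambda$. All these functions depend only on differences of coordinates, so the first evaluation $z_{R_1}=0$ is harmless. It remains to prove the following.

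*Claim. The function $E_\Lambda^{\pi_j}$ is holomorphic at each $z^0\in L^\circ_{\pi_{j+1}}$, with value $E_\Lambda^{\pi_{j+1}}(z^0)$.*

By (7) we may assume that $\Lambda$ fills $R_1$ first, then $R_2$, and so on. The blocks of $\pi_j$ are then intervals of entries and define a Young subgroup. Write each $w\in S_n$ as $w'x$, where $x$ lies in this subgroup and $w'$ increases on each block. The lengths add, so we may choose reduced words with $\psi_w=\psi_{w'}\psi_x$.

Take $b=c+z^0$, and let $z\in L^\circ_{\pi_j}$ be close to $z^0$. We show that $\langle v^*_\Lambda,\psi_wv_\Lambda\rangle=0$ in $V^{\pi_j}(z)$ for every $w\ne1$.

If $w\notin W_b$, this holds because $\psi_wv_\Lambda$ lies in the image of $e_{wb}$.

Let $1\ne w\in W_b$. Then $w$ preserves each diagonal of each block of $\pi_{j+1}$. Suppose that $w\Lambda$ were block-standard for $\pi_j$. Boxes on equal or adjacent diagonals are comparable, so the permutation of boxes induced by $w$ would satisfy the hypothesis of Lemma 9, with $D'=R_1\cup\dots\cup R_j$ and $D''=R_{j+1}$. It also fixes the later ribbons pointwise. This would force $w=1$.

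So $w\Lambda$ is not block-standard. Neither is $x\Lambda$, since $w'$ increases on each block. Every step in a reduced word of $x$ exchanges consecutive entries within one block, and in a block-standard numbering these have different contents. Hence (9) gives $\psi_xv_\Lambda\in\mathbb Cv_{x\Lambda}=0$, and so $\psi_wv_\Lambda=0$.

Now (8) gives $E^{\pi_j}_\Lambda(z)=G_1(z-z^0)$, which is holomorphic at $z^0$. By Lemma 8 applied to $\pi_{j+1}$, its value there is $E_\Lambda^{\pi_{j+1}}(z^0)$. ∎

### 4.4 Proof of Theorem 2

Let the tiles $A$ and $B$ both meet the diagonals $k,\dots,l$, with $A_k<B_k$. Each tile meets every $Z_j$ in an interval. So (R1) says that $A$ and $B$ take the same steps from diagonal $k$ to diagonal $l$. Equivalently, their parts on these diagonals are $C$ and $C+(s,s)$ for some $s\ge1$.

Given this, (R2) excludes exactly four possibilities:

* $A_{l+1}$ is the box to the right of $A_l$;
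* $A_{k-1}$ is the box below $A_k$;
* $B_{l+1}$ is the box above $B_l$;
* $B_{k-1}$ is the box to the left of $B_k$.

Excluding the first two says that $C$ is an upper set of $A$. Excluding the last two says that $C+(s,s)$ is a lower set of $B$. So free runs are the same as repeats.

By Theorem 1, a repeat produces a pole through $0$, and if there is no repeat then $F_\Lambda|_{L_\pi}$ is holomorphic at $0$. In that case its value can be computed by consecutive evaluation, and Theorem 3 shows that it is $E_\Lambda$. ∎

## 5. Proof of Theorem 4

Take $b=c$, so that $y=z$. Lemma 8 with $\pi=\{D\}$ gives $G_1(0)=E_\Lambda$. The $G_w$ form a holomorphic basis. So (5) shows that, along any path $z\to0$ outside the polar hyperplanes,
$$\begin{aligned}F_\Lambda(z)\to E_\Lambda&\iff m_w(z)\to0\text{ for all }w\in W_c\setminus\{1\},\\ F_\Lambda(z)\text{ is bounded}&\iff\text{all }m_w(z)\text{ are bounded.}\end{aligned} \tag{10}$$

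### Part (a)

By (10) and Proposition 6, it suffices to show that $\deg w>0$ for $1\ne w\in W_c$.

Let $i_k$ count the inversions of $w$ within diagonal $k$. Let $i_{k,k+1}$ count those with one box on each of the diagonals $k$ and $k+1$. Then
$$2\deg w=\sum_{k\in\mathbb Z}Q_k,\qquad Q_k=i_{k,k+1}-i_k-i_{k+1}.$$

By convexity, every diagonal has at most $d\le3$ boxes. Appending fixed points to $Z_k$ does not change $Q_k$. So we may take $Z_k$ to be a chain $\xi_1<\eta_1<\xi_2<\eta_2<\xi_3<\eta_3$, on which $w$ permutes the $\xi$'s by $\alpha\in S_3$ and the $\eta$'s by $\gamma\in S_3$.

Among the mixed inversions, as many have the $\eta$ first as have the $\xi$ first. Hence
$$Q_k=2\,\#\{(p,r):r<p,\ \alpha(p)\le\gamma(r)\}-\ell(\alpha)-\ell(\gamma).$$
Its values are:

| $\alpha\backslash\gamma$ | 123 | 132 | 213 | 231 | 312 | 321 |
|---|---|---|---|---|---|---|
| **123** | 0 | 1 | 1 | 2 | 2 | 1 |
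| **132** | 1 | 0 | 0 | 1 | 1 | 2 |
| **213** | 1 | 2 | 0 | 1 | 1 | 0 |
| **231** | 2 | 1 | 1 | 0 | 2 | 1 |
| **312** | 2 | 1 | 1 | 2 | 0 | 1 |
| **321** | 1 | 0 | 2 | 1 | 1 | 0 |

Thus $Q_k\ge0$ always, and $Q_k>0$ when exactly one of $\alpha,\gamma$ is the identity. The latter happens when $k$ is the largest diagonal on which $w$ is non-trivial. So $\deg w>0$.

The last sentence of (a) follows from Theorem 1, because $L_\pi$ contains such a vector $\theta$ whenever $\pi$ is proper.

### Part (b)

Let $h$ and $\mu$ be as in Lemma 7, with some cluster of size at least $2$. Write $h=\sum_wf_w\psi_w$ with $f_w\in P$. Then $\pm\mu(z)=\sum_wf_w(c+z)m_w(z)$.

The element $h$ factors through $e_{x^{-1}c}$, and the word $x^{-1}c$ has two equal adjacent letters. No standard tableau has such a content word, so $h$ acts as zero on $V_D$. By Lemma 8, $f_1(c)=\langle v_\Lambda^*,hv_\Lambda\rangle=0$. Therefore (10) gives
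$$F_\Lambda\to E_\Lambda\ \Longrightarrow\ \mu\to0,\qquad\qquad F_\Lambda\text{ bounded}\ \Longrightarrow\ \mu\text{ bounded}. \tag{11}$$

Fix a $4\times4$ or $5\times5$ square in $D$. It is convex, so by (7) we may assume that $\Lambda$ fills it with consecutive entries. Give its boxes the following *levels*:
$$\begin{matrix}1&2&1&2\\2&1&2&3\\1&2&3&2\\2&3&2&3\end{matrix}\qquad\qquad\qquad\begin{matrix}1&2&3&2&3\\2&3&2&3&4\\3&2&3&4&3\\2&3&4&3&4\\3&4&3&4&5\end{matrix}$$

Define $\prec$ by reordering the square first by level, then by content, then by entry. Leave all other positions in place. The clusters are the sets of boxes of the square with a given level and content. Levels weakly increase along diagonals, so Lemma 7 applies. Levels on adjacent diagonals have opposite parity, so the numerator factors of (6) correspond to the inversions of the level sequences along the chains $Z_k$.

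For the $4\times4$ square, write $z_{ij}$ for the variable in its row $i$ and column $j$. Then
$$\mu=\frac{M\,M'}{(z_{11}-z_{22})(z_{33}-z_{44})},\qquad M=\frac{(z_{12}-z_{22})(z_{33}-z_{34})(z_{12}-z_{13})(z_{24}-z_{34})}{(z_{12}-z_{23})(z_{12}-z_{34})(z_{23}-z_{34})}, \tag{12}$$
where $M'$ is obtained from $M$ by $z_{ij}\mapsto z_{ji}$. This $\mu$ has degree $0$. So it is a non-zero constant on the line $t\theta$, and by (11), $F_\Lambda(t\theta)$ does not tend to $E_\Lambda$.

For the $5\times5$ square, the chains on and above its main diagonal have level sequences
$$123234345,\qquad 2323434,\qquad 32343,\qquad 234.$$
These have $2,2,2,0$ inversions. By symmetry the numerator of $\mu$ has $12$ factors. There are three clusters of size $3$ and four of size $2$, so the denominator has $13$ factors. Thus $\mu(t\theta)$ is a non-zero multiple of $t^{-1}$, and by (11), $F_\Lambda(t\theta)$ has a pole.

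### Part (c)

Partition the $4\times4$ square into eight blocks, with parameters $t_1,\dots,t_8$, according to the labels
$$\begin{matrix}1&1&2&7\\6&4&2&1\\5&4&2&3\\8&4&5&5\end{matrix}$$
This partition is proper. Rotation by $180^\circ$ exchanges the blocks $1\leftrightarrow5$, $2\leftrightarrow4$, $3\leftrightarrow6$ and $7\leftrightarrow8$, and it preserves free runs. Up to this symmetry, the pairs of blocks sharing a diagonal are
$$\{1,2\},\quad\{1,3\},\quad\{1,4\},\quad\{1,5\},\quad\{2,3\},\quad\{2,4\}.$$

Each of the last five pairs shares just one diagonal. Condition (R2) fails there because of the boxes $(2,4)$, $(1,2)$, $(1,2)$, $(3,3)$ and $(2,3)$ respectively.

The pair $\{1,2\}$ shares the diagonals $0,1,2$. Condition (R1) fails both for $(1,1)<(1,2)<(2,3)<(3,3)$ and for $(1,2)<(1,3)<(2,3)<(2,4)$. So a free run would consist of a single diagonal. The boxes $(1,2)$, $(1,3)$ and $(2,3)$ violate (R2) for the diagonals $0$, $1$ and $2$ respectively.

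There is thus no free run, and $F_\Lambda|_{L_\pi}$ is holomorphic at $0$ by Theorem 1. On $L_\pi$, however, (12) gives $M=t_1-t_4$ and $M'=t_2-t_5$, so $\mu=1$. By (11) the value at $0$ is not $E_\Lambda$. ∎

**A test for the remaining case.** Let $\pi$ be any proper partition without a free run. By Theorem 1 and (5), every $m_w|_{L_\pi}$ is holomorphic at $0$. Being homogeneous, it is zero if $\deg w<0$, constant if $\deg w=0$, and vanishes at $0$ if $\deg w>0$. So $\pi$ gives a fusion procedure if and only if the constants $m_w|_{L_\pi}$ vanish for all $w\in W_c\setminus\{1\}$ of degree $0$.
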